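\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\begin{document}

\title{An elementary proof of stable rank one for finite simple
$\cZ$-absorbing $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $A$ be a simple unital \Cs{} that absorbs the Jiang--Su
algebra $\cZ$ tensorially. We give a short proof of R\o rdam's theorem
that $A$ has stable rank one precisely when it is finite. The main step
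is to write down an invertible element, built from triangular matrices
and scalar unitaries, whose product with a given zero divisor is
nilpotent. Neither $K$-theory nor comparison of positive elements is
used.
\end{abstract}

\section{Introduction}

A unital \Cs{} has stable rank one, in the sense of Rieffel
\cite{Rieffel}, when its invertible elements are dense. Such an algebra
is finite, and Villadsen showed in \cite{Villadsen} that the converse
fails even for simple \Cs s. Gong, Jiang, and Su asked in \cite{GJS}
whether the converse holds for simple unital \Cs s $A$ that are
$\cZ$-absorbing, meaning that $A \cong A \otimes \cZ$ for the algebra
$\cZ$ of \cite{JS}. R\o rdam proved that it does,
\cite[Theorem~6.7]{Ror04}. He embeds into $\cZ$ a dimension drop algebra
with UHF fibres, applies his results from \cite{Ror91} on each half of
the interval, and joins the two halves by a $K_1$-argument that relies on
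almost unperforation of the Cuntz semigroup.

The shortest earlier route to the theorem that we know of goes through a
lemma of Robert, \cite[Lemma~2.1]{Robert}, which was devised for
projectionless algebras. It says that $a \otimes 1 \in A \otimes \cZ$ is
a product of two nilpotent elements if $a$ has a positive local unit that
is orthogonal to a full positive element. Fu and Lin,
\cite[Theorem~5.7]{FL}, use products of two nilpotents to obtain the
theorem for a larger class of algebras, and Fu, Li, and Lin, \cite{FLL},
have settled the non-unital case. Robert's computation is brief, but this
route needs three further ingredients. The unit of $\cZ$ must be divided
into $n$ equivalent, orthogonal positive elements and a remainder that is
Cuntz dominated by each of them; this is the construction in
\cite[Lemma~4.2]{Ror04}. An inequality in the Cuntz semigroup of $\cZ$
must then be implemented by elements of $\cZ$. Finally, a zero divisor
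must be rotated by a unitary so that one positive element annihilates it
from both sides, \cite[Lemma~3.5]{Ror91}.

The proof given here needs none of these ingredients, and the only
results it quotes are two basic properties of $\cZ$ from \cite{JS},
stated in Section~2. For a suitable zero divisor $a$ we find, in
Section~3, an invertible element $w$ and a nilpotent element $z \in \cZ$
with
\[
(a \otimes 1)\,w\,(a \otimes 1) = a^2 \otimes z .
\]
This forces $(a \otimes 1)w$ to be nilpotent. With a matrix algebra in
place of $\cZ$, one can take $w$ to be a cyclic permutation times two
triangular matrices. In a dimension drop algebra one multiplies two such
solutions, one for each matrix factor, so there is nothing to be joined.
The theorem is deduced in Section~4. As in \cite{Ror04}, the algebra is
not assumed to be separable, exact, or stably finite.

Several ideas are borrowed. The plan of passing to a zero divisor, and
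from there to a nilpotent element, is from \cite{Ror91}. Filling the gap
in a shift with a row and a column that express fullness is an idea from
Robert's lemma. Jiang, \cite{Jiang}, builds unitaries over a dimension
drop algebra from one path for each matrix factor, and the density
argument at the very end is the one used in \cite{Ror04}. What we believe
to be new is the use of the identity above, and the observation that two
of its solutions can be multiplied.

\section{Preliminaries on the algebra $\cZ$}

We fix some terminology and state what is needed from \cite{JS}. All
tensor products are minimal. Let $B$ be a unital \Cs, and let $\GL(B)$ be
its group of invertible elements. We call $B$ \emph{finite} if all its
isometries are unitary. An element $d \in B$ is \emph{full} if
$1 = \sum_{i=1}^m r_i d s_i$ for some $m$ and some $r_i, s_i \in B$. The
tensor product of two full elements is clearly full. If $B$ is simple,
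then all its non-zero elements are full, because a dense ideal contains
an invertible element.

For natural numbers $p$ and $q$ consider the dimension drop algebra
\[
Z_{p,q} = \{ f \in C([0,1], M_p \otimes M_q) \mid
f(0) \in M_p \otimes 1, \; f(1) \in 1 \otimes M_q \}.
\]
We identify $B \otimes Z_{p,q}$ with the algebra of continuous functions
$f \colon [0,1] \to B \otimes M_p \otimes M_q$ such that
$f(0) \in B \otimes M_p \otimes 1$ and
$f(1) \in B \otimes 1 \otimes M_q$. Such a function is invertible in
$B \otimes Z_{p,q}$ if all its values are invertible.

The Jiang--Su algebra $\cZ$ is a simple, unital, infinite dimensional
\Cs{} with the following properties.
\begin{itemize}
\item[(a)] For every $m$ there are $p,q > m$ such that $Z_{p,q}$ embeds
unitally into $\cZ$.
\item[(b)] $\cZ \cong \bigotimes_{k=1}^\infty \cZ$.
\end{itemize}
Property (a) is part of the construction in \cite[Section~2]{JS}, where
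$\cZ$ is obtained as an inductive limit of algebras $Z_{p_k,q_k}$, with
unital injective connecting maps and with $p_k, q_k \to \infty$. Property
(b) is \cite[Corollary~8.8]{JS}.

\section{Nilpotent multiples of zero divisors}

In this section $B$ is an arbitrary unital \Cs. We first construct
invertible matrices over $B$ that are scalar up to a left ideal and a
right ideal.

\begin{lemma} \label{lm:path}
Let $b,c \in B$ be such that $cb$ is full. For all large enough $n$ there
are continuous paths $W \colon [0,1] \to \GL(M_n(B))$ and
$N \colon [0,1] \to M_n(\C)$ such that
\begin{enumerate}
\item $W(0) = N(0) = 1$ and $N(1)^n = 0$,
\item $W(t) = N(t) + X(t) + Y(t)$ for all $t$, where $X(t)$ has entries
in $Bc$ and $Y(t)$ has entries in $bB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all large enough $n$ we can write $1 = \sum_{i=1}^{n-1} r_i cb s_i$,
adding zero terms if necessary. Let $x$ be the row with entries $r_i c$
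and let $y$ be the column with entries $b s_i$, so that $xy = 1$. Choose
a continuous path $U$ of unitaries in $M_n(\C)$ from $U(0) = 1$ to the
matrix $U(1)$ that permutes the basis vectors by
$e_n \mapsto e_{n-1} \mapsto \cdots \mapsto e_1 \mapsto e_n$. Put
\[
W(t) = U(t)
\begin{pmatrix} 1 & tx \\ 0 & 1_{n-1} \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ -ty & 1_{n-1} \end{pmatrix}
= U(t) \begin{pmatrix} 1-t^2 & tx \\ -ty & 1_{n-1} \end{pmatrix},
\]
and put $N(t) = U(t)\,\diag(1-t^2,1,\dots,1)$. The first expression for
$W(t)$ shows that it is invertible. The second gives (ii), since $U(t)$
has scalar entries. Clearly $W(0)=N(0)=1$, and $N(1)$ acts by
$e_n \mapsto \cdots \mapsto e_1 \mapsto 0$, so (i) holds.
\end{proof}

\begin{proposition} \label{prop:nil}
Let $a, b_1, b_2, c_1, c_2 \in B$ satisfy
\[
ab_1 = ab_2 = 0, \qquad c_1a = c_2a = 0, \qquad c_1b_2 = 0,
\]
and suppose that $c_1b_1$ and $c_2b_2$ are full. Then $(a \otimes 1)w$ is
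nilpotent for some $w \in \GL(B \otimes \cZ)$, and $a \otimes 1$ lies in
the closure of $\GL(B \otimes \cZ)$.
\end{proposition}

\begin{proof}
By (a) there is a unital copy of $Z_{p,q}$ in $\cZ$ with $p$ and $q$ so
large that Lemma~\ref{lm:path} applies to $b_1,c_1$ with $n=p$, and to
$b_2,c_2$ with $n=q$. Denote the resulting paths by
$W_j = N_j + X_j + Y_j$, $j=1,2$. Regard them as paths in
$B \otimes M_p \otimes M_q$, the first lying in $B \otimes M_p \otimes 1$
and the second in $B \otimes 1 \otimes M_q$, and write $a$ also for
$a \otimes 1 \otimes 1$.

Evaluate the first path at any point, and the second at any, possibly
different, point. The scalar matrices $N_j$ commute with $a$, and the
hypotheses together with Lemma~\ref{lm:path}~(ii) give
\[
aY_1 = aY_2 = 0, \qquad X_1a = X_2a = 0, \qquad X_1Y_2 = 0.
\]
Therefore
\begin{equation} \label{eq:key}
\begin{split}
aW_1W_2a &= a(N_1+X_1)(N_2+Y_2)a \\
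&= a^2N_1N_2 + N_1(aY_2)a + a(X_1a)N_2 + a(X_1Y_2)a \\
&= a^2N_1N_2 .
\end{split}
\end{equation}

For $t \in [0,1]$ put $\alpha(t) = \min\{1,2-2t\}$,
$\beta(t) = \min\{1,2t\}$, and
\[
w(t) = W_1(\alpha(t))\,W_2(\beta(t)), \qquad
z(t) = N_1(\alpha(t)) \otimes N_2(\beta(t)) \in M_p \otimes M_q.
\]
As $\beta(0) = \alpha(1) = 0$ and $W_j(0) = N_j(0) = 1$, we have
$w \in \GL(B \otimes Z_{p,q})$ and $z \in Z_{p,q}$. For each $t$ at least
one of $\alpha(t)$ and $\beta(t)$ equals $1$, so $z^k = 0$ for
$k = \max\{p,q\}$.

Put $v = (a \otimes 1)w$. By \eqref{eq:key} we have
$v^2 = (a^2 \otimes z)w = (a \otimes z)v$, and iterating this gives
$v^{k+1} = (a \otimes z)^k v = 0$. Hence
\[
a \otimes 1 - \lambda w^{-1} = (v - \lambda)w^{-1}
\]
is invertible for every non-zero $\lambda \in \C$, and it tends to
$a \otimes 1$ as $\lambda \to 0$.
\end{proof}

\section{Density of the invertible elements}

It remains to supply the annihilators that Proposition~\ref{prop:nil}
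asks for. This is where simplicity and finiteness come in. The first
paragraph of the next proof is the standard argument from
\cite[Proposition~3.2]{Ror91}.

\begin{lemma} \label{lm:zd}
Let $A$ be a simple, unital, finite \Cs, let $a \in A$ be non-invertible,
and let $\ep > 0$. There are $a', b, c \in A$ such that
\[
\|a - a'\| < \ep, \qquad a'b = 0 = ca', \qquad cb \ne 0.
\]
\end{lemma}

\begin{proof}
If $a^*a$ were invertible, then the isometry $a(a^*a)^{-1/2}$ would be
unitary, and $a$ would be invertible. The same applies to $a^*$. So $0$
is in the spectrum of both $a^*a$ and $aa^*$. Take continuous functions
$f,g \colon [0,\infty) \to [0,1]$ with $fg = 0$, $g(0) = 1$, and
$f(t) = 1$ for $t \ge \ep^2/4$. Put
\[
a_0 = af(a^*a) = f(aa^*)a, \qquad b_0 = g(a^*a), \qquad c = g(aa^*).
\]
Then $\|a - a_0\| \le \ep/2$ and $a_0b_0 = 0 = ca_0$, and both $b_0$ and
$c$ are non-zero.

Since $b_0$ is full and $c \neq 0$, there is $r \in A$ with
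$crb_0 \ne 0$. The element $c(1+\delta r)b_0 = cb_0 + \delta\, crb_0$
then vanishes for at most one scalar $\delta$. For all small enough
$\delta > 0$ we may therefore take $a' = a_0(1+\delta r)^{-1}$ and
$b = (1+\delta r)b_0$.
\end{proof}

\begin{theorem}[R\o rdam] \label{thm:main}
Let $A$ be a simple unital \Cs{} with $A \cong A \otimes \cZ$. Then $A$
has stable rank one if and only if $A$ is finite.
\end{theorem}

\begin{proof}
Suppose that $A$ is finite. We claim that $a \otimes 1 \otimes 1$ lies in
the closure of $\GL(A \otimes \cZ \otimes \cZ)$ for each $a \in A$. This
is clear if $a$ is invertible. By Lemma~\ref{lm:zd} it therefore suffices
to treat the case where $ab = 0 = ca$ for some $b,c \in A$ with
$cb \ne 0$. As $\cZ \ne \C$, there are non-zero positive elements
$h_1, h_2 \in \cZ$ with $h_1h_2 = 0$. In $B = A \otimes \cZ$ put
\[
b_j = b \otimes h_j, \qquad c_j = c \otimes h_j, \qquad j = 1,2.
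\]
Then $(a \otimes 1)b_j = 0 = c_j(a \otimes 1)$ and $c_1b_2 = 0$, and
$c_jb_j = cb \otimes h_j^2$ is full because $A$ and $\cZ$ are simple. The
claim follows from Proposition~\ref{prop:nil}, applied to
$a \otimes 1 \in B$.

By (b), $A$ is isomorphic to $D = A \otimes \bigotimes_{k=1}^\infty \cZ$.
The unital subalgebras $A_k = A \otimes \cZ^{\otimes k}$ have dense union
in $D$, and each of them is isomorphic to $A$. The claim, applied to
$A_k$, says that $A_k$ is contained in the closure of
$\GL(A_{k+2}) \subseteq \GL(D)$. Thus $\GL(D)$ is dense in $D$, and $A$
has stable rank one.

Conversely, suppose that $\GL(A)$ is dense, and let $s \in A$ be an
isometry. Take $u \in \GL(A)$ with $\|s-u\| < 1$. Then
$\|1 - s^*u\| < 1$, so $s^*u$ is invertible. Hence $s$ is invertible, and
therefore unitary.
\end{proof}

\end{document}
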